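\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rr}{\mathbb R}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}

\title[A local-global principle and sums of squares]{A local-global principle in arbitrary dimension with an application to sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
We prove a local-global principle for isotropy of quadratic forms over the function field of a $d$-dimensional variety over a complete valued field with arbitrary residue field of characteristic different from $2$. It applies to all proper multiples of a constant unimodular Pfister form of dimension greater than $2d$. In particular, for $2^\ell>2d$, an element is a sum of $2^\ell$ squares if it is one in every completion. The bound $2d$ is asymptotically optimal up to a factor of two. The principle also holds over noetherian henselian local domains. For $2^\ell\geq 4d$, we deduce that the bound $2^\ell$ on the Pythagoras number of the rational function field in $d$ variables lifts from the residue field, and we extend the finiteness of the index of the sums of $2^\ell$ squares from curves to dimension $d$.
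\end{abstract}

\maketitle

\noindent\textit{Classification (MSC 2020):} 11E04, 11E25, 11E81, 12D15, 12J10

\section{Introduction}

Much of what is known about sums of squares in function fields of curves over a valued field comes from one theorem. Building on the patching method of \cite{HHK09}, J.-L.~Colliot-Th\'el\`ene, R.~Parimala and V.~Suresh showed in \cite{CTPS12} that, over the function field of a curve over a complete discretely valued nondyadic field, a quadratic form of dimension at least $3$ is isotropic as soon as it is isotropic over all completions. V.~Mehmeti extended this in \cite{Meh19} to valuations of rank one.

In \cite{BGVG14}, the principle was applied to a function field $F$ in one variable over $\rr(\!(t_1)\!)\ldots(\!(t_n)\!)$. There the Pythagoras number $p(F)$ is at most $3$, and the nonzero sums of two squares have finite index in the group of nonzero sums of squares. D.~Grimm and G.~Manzano-Flores \cite{GM} found the optimal bound on this index in terms of the genus, and their result covers sums of $2^\ell$ squares over more general residue fields. In \cite{BDGMZ}, the principle was used to lift bounds on Pythagoras numbers along an arbitrary nondyadic henselian valuation. If $K$ has such a valuation with residue field $k$, then
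\[p(k(X_1,\ldots,X_d))\leq 2^\ell\quad\Longrightarrow\quad p(K(X_1,\ldots,X_d))\leq 2^\ell\]
for $d\leq 2$, by \cite[Corollary 1.5]{BDGMZ}. The problem of comparing the two sides for general $d$ is raised there.

For varieties of higher dimension, the local-global principle for isotropy fails in general; see \cite{AS} and Example~\ref{optimal}. There are cohomological Hasse principles in all dimensions \cite{KS12,Jan16}, but they concern the top degree and particular base fields. In the present paper we show that the principle holds in every dimension, with no condition on the residue field other than its characteristic, for a class of forms that governs sums of squares.

Throughout, $R$ is a henselian local domain with maximal ideal $\mf m\neq 0$, field of fractions $K$ and residue field $k$ of characteristic different from $2$. We assume that $R$ is noetherian or a valuation ring of rank one. For a field extension $F/K$ we set
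\[\delta(F)=\dim R+\trdeg(F/K)-1.\]
Thus $\delta(F)=\trdeg(F/K)$ when $R$ is a valuation ring. We denote by $\Omega(F)$ the set of rank one valuations $w$ on $F$ with $R\subseteq\mc O_w$, by $F^w$ the completion, and by $\kappa_w$ the residue field. A \textit{Pfister form over $R$} is a form $\la1,a_1\ra\otimes\cdots\otimes\la1,a_\ell\ra$ with $a_1,\ldots,a_\ell\in R^\times$.

\begin{thm*}[Theorem~\ref{main}]
Let $F/K$ be finitely generated and let $d\geq\max(1,\delta(F))$. Let $\pi$ be a Pfister form over $R$ with $\dim\pi>2d$, and let $\psi$ be any regular quadratic form over $F$ with $\dim\psi\geq2$. If $\pi\otimes\psi$ is isotropic over $F^w$ for every $w\in\Omega(F)$, then it is isotropic over $F$.
\end{thm*}

Note that $\pi$ needs only about $\log_2d$ slots. In Example~\ref{optimal} we show that the statement can fail with $\dim\pi\geq d-\log_2d$. Taking $\pi=2^\ell\times\la1\ra$, we find that being a sum of $2^\ell$ squares is a local property when $2^\ell>2d$. The main consequences are the following.

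\begin{thm*}[Corollaries~\ref{rational}, \ref{series} \& \ref{index}]
Let $d\geq2$ and $2^\ell\geq4d$. Let $L$ be a field with a henselian valuation $v$ with residue field $k$ of characteristic different from $2$.
\begin{enumerate}[$(a)$]
\item If one of the fields $k(X_1,\ldots,X_d)$, $L(X_1,\ldots,X_d)$ and $k(\!(X_0,\ldots,X_d)\!)$ has Pythagoras number at most $2^\ell$, then so do the other two.
\item Suppose that $\mathrm{char}(k)=0$, that $v$ has value group $\mathbb Z^n$ with the lexicographic order, and that $p(E)\leq2^\ell$ for every function field $E/k$ in $d$ variables. Then every function field $F/L$ in $d$ variables has $p(F)\leq2^\ell+1$, and its nonzero sums of $2^\ell$ squares have finite index in the group of its nonzero sums of squares.
\end{enumerate}
\end{thm*}

Theorem~\ref{lifting} also lifts bounds that are not powers of two. Earlier results on fields of power series are in \cite{CDLR82} and \cite{Hu15} for two and three variables, and in \cite{Ben20} for any number of variables. The bound in \cite{Ben20} is exponential in the number of variables and in the cohomological dimension of $k(\sqrt{-1})$.

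For $k=\rr$ and $d\geq4$, we obtain the bound $2^d+1$ for all finite extensions of $\rr(\!(X_0,\ldots,X_d)\!)$, as envisaged in \cite{BZ}. Our numerical hypothesis excludes $d=2,3$ from this application, and for $d=1$ our principle is weaker than the known one.

The proof does not use patching. We construct a model of $F$ on which $\pi\otimes\psi$ has isotropic reduction, and we solve the equation modulo $\mf m$ on a suitable affine open subset. We then arrange that the remaining error is a \textit{factor} $y\equiv1\bmod\mf m$ in front of a value of $\pi$. The main point is that such a $y$ is itself a value of $\pi$. We show this by eliminating the variables one at a time, at the cost of two dimensions for each variable.

\section{Elements close to one}\label{closetoone}

For a quadratic form $\varphi$ over a field $L$ of characteristic different from $2$, we denote by $D_L(\varphi)$ the set of its nonzero values. We refer to \cite{Lam} for the basic theory. If $\pi$ is a Pfister form, then $D_L(\pi)$ is a group, we have $c\pi\simeq\pi$ for $c\in D_L(\pi)$, and $\pi$ is hyperbolic if it is isotropic. We recall two standard consequences.

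\begin{lem}\label{pfister}
Let $\pi$ be a Pfister form over $L$.
\begin{enumerate}[$(a)$]
\item Let $\psi$ be a regular form such that $\pi\otimes\psi$ is isotropic. Then $\pi\otimes\psi$ has Witt index at least $\frac12\dim\pi$. If $\pi$ is anisotropic, then $\pi\otimes\psi\simeq\pi\otimes(\la1,-1\ra\perp\psi')$ for some form $\psi'$.
\item Let $h\in L[X]$ be monic and irreducible. If $\pi$ is isotropic over $L[X]/(h)$, then $h\in D_{L(X)}(\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\pi$ is anisotropic.

$(a)$ Write $\psi=\la f_1,\ldots,f_r\ra$ and take a nontrivial relation $\sum f_i\pi(x_i)=0$. Replacing $f_i$ by $f_i\pi(x_i)$ whenever $x_i\neq0$ makes $\psi$ isotropic and does not change $\pi\otimes\psi$.

$(b)$ By Springer's theorem, $\deg h$ is even. The second residues of $\pi\otimes\la1,-h\ra$ at all monic irreducible polynomials vanish, so its Witt class comes from $L$, by Milnor's exact sequence. This class is zero, because $h$ is a square in $L(\!(X^{-1})\!)$.
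\end{proof}

An element close to $1$ becomes a square in an \'etale neighbourhood. The next lemma extracts from this a statement that holds before passing to the neighbourhood. Like the classical norm principles, it does so by taking a norm from a large splitting algebra.

\begin{lem}\label{norm}
Let $S\to S'$ be a finite ring homomorphism with $2\in S^\times$, and let $I$ be an ideal of $S$. Let $y\in S'$ be such that $y-1$ is nilpotent modulo $IS'$. Then for every $\beta\in S$ there exist $\gamma\in\beta+I$ and $u,v\in S'$ such that $\gamma=u^2-yv^2$ in $S'$.
\end{lem}

\begin{proof}
Every element of $IS'$ satisfies a monic equation whose other coefficients lie in $I$. Applying this to a power of $y-1$, we find a monic $h\in S[Y]$ of some degree $n\geq1$ with $h(y)=0$ and $h\equiv(Y-1)^n\bmod I$. For $\varepsilon\in\{\pm1\}^n$ we set
\[e_\varepsilon=1+(\beta-1)\prod_{i=1}^n\frac{1+\varepsilon_iZ_i}{2}\ \in S[Z_1,\ldots,Z_n].\]
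Let $N$ be the product of all $e_\varepsilon$, and let $N_+$ be the product of those with $\varepsilon_1=1$. Put $Y_i=Z_i^2$ and $H=\prod_i(Y-Y_i)$.

The polynomial $N$ is invariant under all permutations and sign changes of the $Z_i$. Hence it is a polynomial in the coefficients of $H$. Let $\gamma\in S$ be its value at the coefficients of $h$. Modulo $I$, this is the value of $N$ at $Z_1=\cdots=Z_n=1$, which is $\beta$.

The polynomial $N_+$ is invariant under all permutations and sign changes of $Z_2,\ldots,Z_n$. Hence $N_+=U+Z_1V$, where $U$ and $V$ are polynomials in $Y_1$ and the non-leading coefficients of $H/(Y-Y_1)$. Moreover $N=U^2-Y_1V^2$. As $Y_1$ and these coefficients are algebraically independent over $S$, we may substitute $y$ and the corresponding coefficients of $h/(Y-y)\in S'[Y]$ for them. This turns $H$ into $h$ and gives the required identity.
\end{proof}

We fix $a\in R^\times$. We set $g_j=X_j^2+a$ and
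\[A_e=R\left[\frac1{g_1},\frac{X_1}{g_1},\ldots,\frac1{g_e},\frac{X_e}{g_e}\right]\subseteq K(X_1,\ldots,X_e).\]
Thus $A_0=R$, and $\Spec A_e$ is the complement in $(\mathbb P^1_R)^e$ of the divisors $g_j=0$.

\begin{prop}\label{tower}
Let $e\geq1$ and $b_1,\ldots,b_e\in R^\times$. Every $c\in b_1+\mf mA_e$ is represented over $K(X_1,\ldots,X_e)$ by $\la1,a\ra\otimes\la b_1,\ldots,b_e\ra$.
\end{prop}

\begin{proof}
We write $X=X_e$, $g=g_e$ and $L=K(X_1,\ldots,X_{e-1})$. Let $S$ be the localization of $A_{e-1}$ at $1+\mf mA_{e-1}$, so that $\mf mS$ lies in its Jacobson radical. For some $n\geq1$ we have $c=b_1h/g^n$, where $h\in S[X]$ has degree $2n$ and $h\equiv g^n\bmod\mf m$. The leading coefficient $c_0$ of $h$ lies in $1+\mf mS$. Hence $S'=S\times S[X]/(h)$ is finite over $S$. Consider
\[y=(c_0,\,-X^2/a)\in S'.\]
Then $y-1=(c_0-1,-g/a)$ is nilpotent modulo $\mf mS'$.

Suppose first that $e=1$. Then $S=R$ and $S'$ is a product of henselian local rings, so $y$ is the square of a unit. Hence $c_0$ is a square and $-a$ is a square modulo $h$. By Lemma~\ref{pfister}$(b)$, the form $\la1,a\ra$ represents $h$. It also represents $g$, and therefore $c/b_1$.

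Now let $e>1$. Lemma~\ref{norm} yields $\gamma\in-b_2/b_1+\mf mS$ which is of the form $u^2-yv^2$ in $S'$. Consider the Pfister form $\rho=\la1,a\ra\otimes\la1,-\gamma\ra$ over $L$. The first factor of $S'$ shows that $\la1,-\gamma,-c_0\ra$ is isotropic over $L$, so $c_0\in D_L(\rho)$. The second factor shows that $\la1,a,-\gamma\ra$ is isotropic over every residue field of $L[X]/(h)$. By Lemma~\ref{pfister}$(b)$, we get $h\in D_{L(X)}(\rho)$, whence $c/b_1\in D_{L(X)}(\rho)$. Therefore
\[c=b_1\nu+(-b_1\gamma)\nu'\]
for certain values $\nu,\nu'$ of $\la1,a\ra$ over $L(X)$.

After multiplication by the square of a denominator, $-b_1\gamma$ lies in $b_2+\mf mA_{e-1}$. By induction it is a value of $\la1,a\ra\otimes\la b_2,\ldots,b_e\ra$, and hence so is $(-b_1\gamma)\nu'$.
\end{proof}

Given an extension $F/K$ and $d\geq1$, we call an $R$-subalgebra $A\subseteq F$ a \textit{$d$-chart} if $\mf mA\neq A$ and there are $t_1,\ldots,t_d\in F$ with $t_j^2+a\neq0$ such that $X_j\mapsto t_j$ defines a finite homomorphism $A_d\to A$. The $t_j$ need not be algebraically independent.

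\begin{cor}\label{absorb}
Let $\pi$ be a Pfister form over $R$ with first factor $\la1,a\ra$ and with $\dim\pi>2d$. If $A\subseteq F$ is a $d$-chart, then $1+\mf mA\subseteq D_F(\pi)$.
\end{cor}

\begin{proof}
The form $\pi$ has a subform $\la1\ra\perp\theta$, where $\theta=\la1,a\ra\otimes\la b_1,\ldots,b_d\ra$ with $b_i\in R^\times$. Let $y\in1+\mf mA$. By Lemma~\ref{norm}, there is $\gamma\in-b_1+\mf mA_d$ with $\gamma(t)=u^2-yv^2$ for some $u,v\in A$. Both $y$ and $\gamma(t)$ are nonzero, since $\mf mA\neq A$.

By Proposition~\ref{tower}, the form $\theta$ represents $-\gamma$ over $F(X_1,\ldots,X_d)$. After clearing denominators by a square, the substitution principle of Cassels and Pfister \cite[Chapter IX, \S1]{Lam} gives $-\gamma(t)\in D_F(\theta)$. Thus $\la1\ra\perp\theta\perp\la-y\ra$ is isotropic over $F$, so $y\in D_F(\pi)$.
\end{proof}

\section{Lifting solutions of quadratic equations}

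In this section $k$ is infinite, and $C$ is an $R$-algebra whose spectrum is a noetherian topological space. We pass from solutions over the residue fields of $C$ to a solution over $C$, assuming that the Witt indices exceed the dimension. This is in the spirit of L.~Mah\'e's bounds on the levels of rings \cite{Mah90}.

We need the general position argument of J.-P.~Serre, in the form given by D.~Eisenbud and E.G.~Evans \cite{EE73}. We include the proof, since we treat several modules at once.

\begin{lem}\label{general}
Let $E$ be a $C$-module generated by $e_1,\ldots,e_n$, and let $z\in E$. Let $N_1,\ldots,N_m$ be finitely presented quotients of $E$ all of whose fibers have dimension greater than $\dim C$. Then there are $c_1,\ldots,c_n\in R$ such that $z+\sum c_ie_i$ is nonzero in every fiber of every $N_j$.
\end{lem}

\begin{proof}
Put $e_0=z$. For a prime $\mf p$, let $r_j(\mf p)$ be the dimension of the span of $e_0,\ldots,e_n$ in $N_j\otimes\kappa(\mf p)$. For all $j$ and $\mf p$ we have
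\[r_j(\mf p)\geq\min(n+1,\,1+\dim C/\mf p).\]
We claim that, for any list with this property and $n\geq1$, there are $c_i\in R$ such that the list $(e_i+c_ie_n)_{0\leq i<n}$ has the same property with $n-1$ in place of $n$. Repeating this until $n=0$ proves the lemma.

The dimension of each span drops by at most one. So we need only consider the pairs $(j,\mf p)$ with $r_j(\mf p)=1+\dim C/\mf p\leq n$. For $i\leq n$, the set $\{r_j\leq i\}$ is constructible and all its points have dimension less than $i$. It therefore contains only finitely many points of dimension $i-1$. Hence there are finitely many such pairs.

For each of them there is a nontrivial relation $\sum\alpha_ie_i=0$ in the fiber, and the span is unchanged provided that $\alpha_n-\sum_{i<n}c_i\alpha_i\neq0$. As $k$ is infinite, $R$ contains infinitely many elements whose pairwise differences are units. We can choose the $c_i$ among these so as to satisfy all these inequalities.
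\end{proof}

Let $M$ be an invertible $C$-module and let $\lambda\in M$. Let $E=E_1\oplus\cdots\oplus E_r$, with each $E_i$ finitely generated and projective, and let $q:E\to M$ be a quadratic form. We write $B(x,y)=q(x+y)-q(x)-q(y)$. For an ideal $I$, a \textit{solution modulo $I$} is an element $x\in E/IE$ with $q(x)=\lambda$ all of whose components $x_i$ are unimodular, that is, nonzero in every fiber over $C/I$.

\begin{prop}\label{lift}
Suppose that $\dim C\leq d$ and that each $E_i$ has rank at least $2d+2$. Let $I$ be an ideal of $C$, and assume the following.
\begin{enumerate}[$(a)$]
\item For every prime $\mf p$, no vector in the radical of $q\otimes\kappa(\mf p)$ has all its components nonzero.
\item For every prime $\mf p\not\supseteq I$, the element $\lambda$ vanishes at $\mf p$, and $q\otimes\kappa(\mf p)$ contains an orthogonal sum of $d+1$ hyperbolic planes.
\end{enumerate}
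Then every solution modulo $I$ lifts to a solution over $C$.
\end{prop}

\begin{proof}
By $(a)$, the map $B(x,\cdot)$ is surjective for every solution $x$. Hence solutions lift modulo any nil ideal, by Newton's method.

We proceed by induction on $\dim C$, the zero ring being trivial. For a prime $\mf p$, the ring $C/(I\cap\mf p)$ is the fiber product of $C/I$ and $C/\mf p$ over $C/(I+\mf p)$. So the statement for $C/\mf p$ lets us lift a solution from $C/I$ to $C/(I\cap\mf p)$. Doing this successively for the minimal primes, we reach a nil ideal. We may therefore assume that $C$ is a domain and $I\neq0$. Then $\lambda=0$.

By $(b)$ at the zero ideal, there are $u_0,\ldots,u_d\in E$ spanning a submodule $\Lambda$ with $q(\Lambda)=0$, such that
\[v:E\to M^{d+1},\qquad x\mapsto(B(x,u_0),\ldots,B(x,u_d))\]
is generically surjective. Choose a nonzero $s\in I$ such that $v$ is surjective over $C[1/s]$. For $x\in E$, let $\mf a(x)$ be the ideal of $C$ with $\mf a(x)M=B(x,\Lambda)$.

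By the induction hypothesis, the given solution lifts to a solution modulo $s$, represented by some $z_0\in E$. Choose a linear map $\sigma:M\to E$ with $B(z_0,\sigma(\tau))\equiv\tau\bmod sM$ for all $\tau\in M$.

\smallskip
\textit{Step 1. There are $z_1\in z_0+sE$, $c\in1+sC$ and $n\geq0$ such that $cs^n\in\mf a(z_1+\sigma(\tau))$ for all $\tau\in M$.}

Let $C'$ be obtained from $C$ by inverting $s$ and $1+sC$. Every maximal ideal of $(1+sC)^{-1}C$ contains $s$, so $\dim C'\leq d-1$. Over $C'$, the cokernel of $v\circ\sigma$ is a quotient of $E$ whose fibers have dimension at least $d$. Apply Lemma~\ref{general} with generators from $sE$. We get $z_1\in z_0+sE$ such that $v(z_1)$ is nonzero in every fiber of this cokernel over $C'$.

Let $\tau_1,\ldots,\tau_m$ generate $M$. By the choice of $z_1$, the ideal $\mf a(z_1+\sum T_j\sigma(\tau_j))$ of $C[T_1,\ldots,T_m]$ becomes the unit ideal over $C'$. Hence it contains some $cs^n$. Specializing the $T_j$ gives the claim.

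\smallskip
\textit{Step 2. There is $z_2\in z_0+sE$ with $q(z_2)\in s^{n+1}M$ and $cs^n\in\mf a(z_2)$.}

Suppose that $z\in z_0+sE$ and $q(z)\in s^jM$ with $j\geq1$. Then $z-\sigma(q(z))$ lies in $z_0+sE$, and its value lies in $s^{j+1}M$. We iterate this, starting from $z_1$, and use Step 1.

\smallskip
\textit{Step 3.} Let $\Lambda_i$ be the projection of $\Lambda$ to $E_i$. Over $C[1/s]$, the quotients $M^{d+1}$ and $E_i/\Lambda_i$ of $E$ have fibers of dimension at least $d+1$. By Lemma~\ref{general}, there is $z_3\in z_2+s^{n+1}E$ which is nonzero in all these fibers.

We claim that $s^n\in\mf a(z_3)$. At a prime not containing $s$, this ideal is the unit ideal. At a prime containing $s$, the claim follows from $cs^n\in\mf a(z_3)+s^{n+1}C$, since $c$ is a unit there.

Consequently $q(z_3)\in s^{n+1}M\subseteq sB(z_3,\Lambda)$. Write $q(z_3)=B(z_3,u)$ with $u\in s\Lambda$, and set $x=z_3-u$. Then $q(x)=0$. The components of $x$ are nonzero at the primes containing $s$, because $x\equiv z_0\bmod sE$. They are nonzero at the other primes, because $x$ and $z_3$ have the same image in each $E_i/\Lambda_i$.
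\end{proof}

\section{Models with isotropic reduction}

For this section, let $F/K$ be finitely generated and let $d\geq\max(1,\delta(F))$. Let $w$ be a valuation on $F$ with $R\subseteq\mc O_w$ and with center $\mf p$ in $R$. Abhyankar's inequality \cite{Abh56} states that
\begin{equation}\label{abh}
\mathrm{rank}(w)+\trdeg(\kappa_w/\kappa(\mf p))\leq\dim R_{\mf p}+\trdeg(F/K).
\end{equation}

A \textit{model} of $F$ is an integral projective $R$-scheme $\mc X$ with function field $F$. We denote its special fiber by $\mc X_s$. The underlying space of $\mc X$ is noetherian. Every chain of specializations in $\mc X$ comes from a valuation, so $\dim\mc X\leq d+1$ by \eqref{abh}. Hence every proper closed subset has dimension at most $d$.

By an \textit{invertible ideal} on $\mc X$ we mean an invertible $\mc O_{\mc X}$-submodule of the constant sheaf $F$. A finite sum of invertible ideals becomes invertible after a blow-up. Thus any finite sequence of sums, products and inverses can be carried out with invertible ideals on a suitable model.

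Let $\pi$ be a Pfister form over $R$ of dimension $P$, and let
\[q=\pi\otimes\la f_1,\ldots,f_r\ra,\qquad f_i\in F^\times,\quad r\geq2.\]
Let $J_1,\ldots,J_r,M$ be invertible ideals with $f_iJ_i^2\subseteq M$ for all $i$. Then $q$ restricts to a form $\bigoplus_iJ_i^{\oplus P}\to M$. We call the $i$th summand \textit{regular at $\xi\in\mc X$} if $f_iJ_i^2=M$ at $\xi$. In the fiber at $\xi$, the regular summands are similar to $\pi$, and the form is zero on the others. We denote by $q_\xi$ the orthogonal sum of the regular summands in this fiber.

\begin{prop}\label{lattice}
Suppose that $q$ is isotropic over $F^w$ for every $w\in\Omega(F)$. Then there are a model $\mc X$ and invertible ideals $J_1,\ldots,J_r,M$ as above such that, at every $\xi\in\mc X$, some summand of index $i\geq2$ is regular and one of the following holds:
\begin{enumerate}[$(i)$]
\item $q_\xi$ is isotropic;
\item $\xi\notin\mc X_s$ and all summands are regular at $\xi$.
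\end{enumerate}
\end{prop}

\begin{proof}
Let $\mc W$ be the set of valuations $w$ on $F$, of any rank and with $R\subseteq\mc O_w$, such that $w$ dominates $R$ or $w(f_i)\neq0$ for some $i$. This set is closed in the constructible topology, and hence compact. It does not contain the trivial valuation.

For a nonzero $x=(x_{ij})\in F^{rP}$, we set $\|x\|_w=\min_{i,j}w(f_ix_{ij}^2)$. Every $w\in\mc W$ has finite rank, and so has a coarsening $w_1\in\Omega(F)$. Scaling an isotropic vector over $F^{w_1}$ and approximating it, we find $x\in F^{rP}$ with $\|x\|_{w_1}<0<w_1(q(x))$. The same inequalities then hold for $w$. They are open conditions in the constructible topology. Hence there are finitely many vectors $x^\alpha$ such that every $w\in\mc W$ satisfies
\begin{equation}\label{cover}
\|x^\alpha\|_w<0<w(q(x^\alpha))\quad\text{for some }\alpha.
\end{equation}

We choose a model $\mc X$ on which the following are invertible ideals, where $\mc O=\mc O_{\mc X}$:
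\[N_\alpha=(\mc O+q(x^\alpha)\mc O)^{-1},\quad J_i=(\mc O+f_i\mc O)^{-1}+\sum_{\alpha,j}x_{ij}^\alpha N_\alpha,\quad M=\sum_if_iJ_i^2.\]
Let $\xi\in\mc X$ and let $w$ be a valuation dominating $\mc O_\xi$. We write $w(M)$ for the value of a local generator of $M$. Note that $h(\mc O+h\mc O)^{-2}\subseteq\mc O$ for $h=f_i$ and for $h=q(x^\alpha)$.

Suppose that $w(M)<0$. Then for some $\alpha$ and a local generator $\nu$ of $N_\alpha$, the local section $x=\nu x^\alpha$ of $\bigoplus J_i^{\oplus P}$ has $\|x\|_w=w(M)$. So its image in the fiber at $\xi$ has a nonzero component in a regular summand. Moreover $w(q(x))\geq0>w(M)$. Hence $(i)$ holds.

Suppose that $w(M)\geq0$. Then $w\notin\mc W$, since \eqref{cover} would give $w(N_\alpha)=0$ and $w(M)\leq\|x^\alpha\|_w<0$. Hence $\xi\notin\mc X_s$ and $w(f_i)=0$ for all $i$. It follows that $0\leq w(M)\leq w(f_iJ_i^2)\leq0$ for all $i$, so $(ii)$ holds.

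Finally, we may assume that $M'=\sum_{i\geq2}f_iJ_i^2$ is also invertible. We replace $M$ by $M'$ and $J_1$ by $J_1M'M^{-1}$. This preserves the inclusions $f_iJ_i^2\subseteq M$, and now a summand of index $i\geq2$ is regular at every point. Nothing changes at the points where $M'=M$. At any other point $\xi$, the first summand was the only regular one. As $r\geq2$, we were in case $(i)$, so $\pi$ is isotropic over $\kappa(\xi)$. Hence $(i)$ still holds.
\end{proof}

The conclusion is preserved under pull-back along a morphism of models. We use this freedom to find a chart, in the sense of Section~\ref{closetoone}, for a given $a\in R^\times$.

\begin{lem}\label{chart}
Suppose that $k$ is infinite. For every model $\mc X$, there are a morphism of models $\mc X'\to\mc X$ and an open subscheme $\Spec A\subseteq\mc X'$ such that $A$ is a $d$-chart.
\end{lem}

\begin{proof}
Embed $\mc X$ in a projective space, and let $V$ be the space of forms of degree $d$ over $k$. We choose pencils $(s_j,s_j')$ in $V$, for $j=1,\ldots,d$, such that any $j$ geometric members, one from each of the first $j$ pencils, cut $\mc X_s$ in dimension at most $d-j$.

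Suppose that $j-1$ pencils have been chosen. They give a family of closed subsets of dimension at most $d-j+1$, with $j-1$ parameters. Vanishing on a given subvariety of positive dimension imposes at least $d+1$ independent conditions on $V$. Consider the forms that vanish on a component of dimension $d-j+1$ of some member of this family. They lie in a closed subset of $\mathbb P(V)$ of codimension at least $d+1-(j-1)\geq2$, which a general pencil avoids. We may also arrange that $s_j'$ and $s_j^2+as_j'^2$ do not vanish at a fixed point $\xi\in\mc X_s$.

Lift these forms to $R$ and put $t_j=s_j/s_j'\in F$. Let $\mc X'\subseteq\mc X\times_R(\mathbb P^1_R)^d$ be the closure of the graph of $(t_1,\ldots,t_d)$. The projection $\mc X'\to(\mathbb P^1_R)^d$ is quasi-finite along $\mc X'_s$. The quasi-finite locus is open, and every nonempty closed subset of $\mc X'$ meets $\mc X'_s$. So the projection is quasi-finite and proper, hence finite. Let $\Spec A$ be the preimage of $\Spec A_d$. It contains a point above $\xi$, so $\mf mA\neq A$.
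\end{proof}

\section{The local-global principle}

\begin{thm}\label{main}
Let $F/K$ be finitely generated and let $d\geq\max(1,\delta(F))$. Let $\pi$ be a Pfister form over $R$ with $\dim\pi>2d$, and let $\psi$ be a regular quadratic form over $F$ with $\dim\psi\geq2$. If $\pi\otimes\psi$ is isotropic over $F^w$ for every $w\in\Omega(F)$, then it is isotropic over $F$.
\end{thm}

\begin{proof}
Let $P=\dim\pi$, so that $P\geq2d+2\geq4$. We may assume that $\pi$ is anisotropic over $F$. By Hensel's lemma it is then anisotropic over $k$, so $k$ is infinite. Let $\la1,a\ra$ be the first factor of $\pi$, and write $\psi=\la f_1,\ldots,f_r\ra$ and $q=\pi\otimes\psi$.

We apply Proposition~\ref{lattice} and then Lemma~\ref{chart}, obtaining a $d$-chart $A$. Let $A^*=(1+\mf mA)^{-1}A$. The Jacobson radical of $A^*$ contains $\mf mA^*$, and every proper quotient of $A^*$ has dimension at most $d$. We view $J_1,\ldots,J_r,M$ as invertible $A^*$-submodules of $F$ and set $E_i=J_i^{\oplus P}$. Let $q'$ be the restriction of $q$ to $E'=E_2\oplus\cdots\oplus E_r$.

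At every prime, some summand of index $i\geq2$ is regular. Hence both $q$ and $q'$ satisfy condition $(a)$ of Proposition~\ref{lift}. For condition $(b)$, recall from Lemma~\ref{pfister}$(a)$ that a regular isotropic multiple of $\pi$ has Witt index at least $P/2\geq d+1$.

\smallskip
We first apply Proposition~\ref{lift} to $q$ over $C=A^*/\mf mA^*$, with $\lambda=0$ and $I=C$. Condition $(b)$ holds, because $q_\xi$ is isotropic at every point of the special fiber. We obtain a zero $(\overline x_1,\overline x')$ of $q$ modulo $\mf m$ all of whose $r$ components are unimodular.

Choose any lift $x_1\in E_1$ of $\overline x_1$. It is unimodular, so $\pi(x_1)\neq0$. We now set
\[\lambda=-f_1\pi(x_1)\in M,\qquad\mf l=\lambda M^{-1}\subseteq A^*.\]

We claim that the regular part of $q'$ is isotropic at every prime $\xi\supseteq\mf l$. If the first summand is not regular at $\xi$, then we are in case $(i)$ of Proposition~\ref{lattice}, and the regular part of $q'$ is $q_\xi$. If the first summand is regular at $\xi$, then $x_1$ reduces to an isotropic vector in it. In that case $\pi$ is isotropic over $\kappa(\xi)$, and so is every regular summand of $q'$. This proves the claim.

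\smallskip
We apply Proposition~\ref{lift} a second time, to $q'$ and $\lambda$ over $C=A^*/\mf m\mf l$, with $I=\mf mC$. A prime of $C$ that does not contain $I$ contains $\mf l$, so condition $(b)$ holds by the claim. The vector $\overline x'$ is a solution modulo $I$. We therefore find $x'\in E'$ with
\[q'(x')-\lambda\in\mf m\mf lM=\lambda\,\mf mA^*.\]
Thus $q'(x')=-f_1\pi(x_1)y$ with $y\in1+\mf mA^*$.

The element $y$ is a quotient of two elements of $1+\mf mA$. Hence $y\in D_F(\pi)$, by Corollary~\ref{absorb}. So $\pi(x_1)y=\pi(z)$ for some nonzero $z\in F^P$, and $(z,x')$ is an isotropic vector of $q$.
\end{proof}

For the next two corollaries we keep the hypotheses on $F$, $d$ and $\pi$.

\begin{cor}\label{squares}
Let $m$ be a positive multiple of a power of two $P>2d$. An element of $F$ which is a sum of $m$ squares in $F^w$ for every $w\in\Omega(F)$ is a sum of $m$ squares in $F$.
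\end{cor}

\begin{proof}
Let $f\neq0$ be such an element. Put $\varphi=m\times\la1\ra$ and $\pi=P\times\la1\ra$. We may assume that $\varphi$, and hence $\pi$, is anisotropic over $F$. By Theorem~\ref{main}, the form $\varphi\perp-f\pi$ is isotropic. So $fc\in D_F(\varphi)$ for some $c\in D_F(\pi)$. Since $c\varphi\simeq\varphi$, we get $f\in D_F(\varphi)$.
\end{proof}

For curves, the kernel of the local-global map on the Witt ring is described by the local squares; see \cite[Section 6]{GM}. In general we have the following.

\begin{cor}
The kernel of $W(F)\to\prod_{w\in\Omega(F)}W(F^w)$ is annihilated by $\pi$. In particular, its exponent is at most $4d$.
\end{cor}

\begin{proof}
We may assume that $\pi$ is anisotropic over $F$. A form $\psi$ in the kernel has even dimension. By Lemma~\ref{pfister}$(a)$, the anisotropic part of $\pi\otimes\psi$ is $\pi\otimes\psi'$ with $\dim\psi'$ even. It is hyperbolic over every $F^w$, so $\dim\psi'=0$ by Theorem~\ref{main}. For the last statement, take $\pi=2^\ell\times\la1\ra$ with $2d<2^\ell\leq4d$.
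\end{proof}

We now show that $\dim\pi$ must grow linearly with $d$. The valuation used to prove anisotropy is that of O.~Gabber's appendix to \cite{CT02}. We denote by $s(L)$ the level of a field $L$.

\begin{ex}\label{optimal}
Let $R=\rr[\![t]\!]$, let $j\geq2$ and put $d=2^{j-1}+j-1$. Choose $c_1,\ldots,c_j\in tR$ algebraically independent over $\rr$. Let $L$ be the function field of the product of the elliptic curves
\[y_i^2=x_i(x_i-c_i)(x_i+1),\qquad 1\leq i\leq j,\]
over $K$. This field is real, since the product has a smooth $K$-point. Put $h_i=x_i+1$ and $\varphi=\la1,h_1\ra\otimes\cdots\otimes\la1,h_j\ra$.

Let $w$ be a valuation on $L$ dominating $R$. If $w(x_i)>0$, then $h_i$ has residue $1$. Otherwise $1-c_i/x_i$ has residue $1$, and it equals $h_i$ up to a square. Hence $\varphi\simeq2^j\times\la1\ra$ over the henselization at $w$.

On the other hand, $\varphi\not\simeq2^j\times\la1\ra$ over $L$. To see this, choose a valuation on an algebraic closure $\overline K$ which is trivial on $\rr$ and positive on all $1+c_i$. Let $\Gamma$ be its value group. Extend it to $\overline K(h_1,\ldots,h_j)$ with value group $\Gamma\times\mathbb Z^j$, ordered lexicographically, so that the values of the $h_i$ are the standard basis of $\mathbb Z^j$. Then
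\[x_i(x_i-c_i)(x_i+1)=-h_i^2(1-h_i)\Bigl(1-\frac{1+c_i}{h_i}\Bigr)\]
is a square in the henselization, so $L$ embeds in it. Over this henselization $2^j\times\la1\ra$ is isotropic. The form $\varphi$ is not, because its coefficients have distinct values modulo $2$.

Let $F_0$ be the function field over $L$ of the projective quadric given by a subform of $\varphi$ of dimension $2^{j-1}+1$. Then $\trdeg(F_0/K)=d$. If $2^j\times\la1\ra$ were isotropic over $F_0$, then by the subform theorem this subform would be a Pfister neighbor of both $\varphi$ and $2^j\times\la1\ra$, which is impossible. So $s(F_0)\geq2^j$. But $\varphi$ is isotropic over $F_0$, so $s(\kappa_w)<2^j$ for every valuation $w$ on $F_0$ dominating $R$.

Let $Z$ be a smooth projective $K$-variety with function field $F_0$. Let $z\in Z$ be a point of minimal dimension with $s(\kappa(z))\geq2^j$, and set $F=\kappa(z)$. Consider $w\in\Omega(F)$. If $w$ is trivial on $K$, then $s(\kappa_w)<2^j$ by minimality. Otherwise we compose $w$ with a valuation on $F_0$ having residue field $F$, which exists since $\mc O_{Z,z}$ is regular, and again find $s(\kappa_w)<2^j$.

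Thus $\delta(F)\leq d$, and the conclusion of Theorem~\ref{main} fails for $\psi=\la1,1\ra$ and $\pi=2^{j-1}\times\la1\ra$. Here $\dim\pi=d-j+1\geq d-\log_2d$.
\end{ex}

\section{Bounds on sums of squares}

All fields in this section have characteristic different from $2$. Following \cite{BGVG14}, we set $p'(L)=p(L)$ if $L$ is real, and $p'(L)=s(L)+1$ otherwise. Then $p(L)\leq p'(L)$. For a nondyadic valuation $w$ on $L$ we have $p(\kappa_w)\leq p(L)$, and if $w$ is henselian then $s(L)=s(\kappa_w)$ and $p'(L)=p'(\kappa_w)$; see \cite[Proposition 2.2]{BDGMZ}. We set
\[p_d(L)=\sup\{p'(E)\mid E/L\text{ of transcendence degree at most }d\}.\]
An upper bound on $p'$ passes to directed unions, so it suffices to consider finitely generated extensions.

By a theorem of A.~Pfister, K.J.~Becher and J.~Van Geel \cite[Theorem 2.4]{BDGMZ}, for $\ell\geq1$ we have $p(L(X))\leq2^\ell$ if and only if all finite nonreal extensions of $L$ have level less than $2^\ell$. In that case all finite real extensions have Pythagoras number less than $2^\ell$. Since $p'(E)\leq p'(E(X))$ for every field $E$, it follows for $d\geq1$ that
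\begin{equation}\label{pbvg}
p(L(X_1,\ldots,X_d))\leq2^\ell\iff p_{d-1}(L)\leq2^\ell.
\end{equation}

Let $F/K$ be finitely generated, and let $w\in\Omega(F)$ have center $\mf p$ in $R$. If $\mf p=\mf m$, then $\trdeg(\kappa_w/k)\leq\delta(F)$ by \eqref{abh}. If $\mf p\neq\mf m$, then $R/\mf p$ satisfies our standing hypotheses and has residue field $k$. In this case \eqref{abh} gives $\delta(\kappa_w)<\delta(F)$, where $\delta(\kappa_w)$ is taken with respect to $R/\mf p$.

\begin{thm}\label{lifting}
Let $d\geq1$, let $P>2d$ be a power of two, and let $m\in\{2P,3P,4P,\ldots\}$. Suppose that $p_d(k)\leq m$.
\begin{enumerate}[$(a)$]
\item We have $p'(F)\leq m$ for every extension $F/K$ with $\delta(F)\leq d$.
\item We have $p_d(L)\leq m$ for every henselian valued field $L$ with residue field $k$.
\end{enumerate}
\end{thm}

\begin{proof}
$(a)$ We use induction on $\delta(F)$, for all $R$ with residue field $k$ simultaneously. We may assume that $F/K$ is finitely generated. For every $w\in\Omega(F)$ we have $p'(F^w)=p'(\kappa_w)\leq m$. This holds by hypothesis if $w$ is centered at $\mf m$, and by induction otherwise.

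If $F$ is real, then $p(F)\leq m$ by Corollary~\ref{squares}. If $F$ is nonreal, let $P'$ be the largest power of two less than $m$. Then $P'\geq P$, and $s(F^w)\leq P'$ for all $w$, since levels are powers of two. Corollary~\ref{squares} gives $s(F)\leq P'<m$.

$(b)$ If $k$ is nonreal, then $p_d(L)=s(L)+1=p'(k)\leq m$. So assume that $k$ is real. For a valuation of rank one, the statement follows from $(a)$. For finite rank it follows by induction, since the coarsening of rank one and the residual valuation are both henselian.

In general, $k$ lifts to a subfield of the valuation ring, as $\mathrm{char}(k)=0$. The relative algebraic closure $L_1$ in $L$ of a finitely generated extension of $k$ is henselian of finite rank, with residue field $k$. So $p_d(L_1)\leq m$. Every finite subset of an extension of $L$ of transcendence degree at most $d$ lies in a subfield of transcendence degree at most $d$ over some such $L_1$. The statement follows.
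\end{proof}

\begin{cor}\label{rational}
Let $L$ be a henselian valued field with residue field $k$. Let $d\geq2$ and $2^\ell\geq4d$. Then
\[p(L(X_1,\ldots,X_d))\leq2^\ell\iff p(k(X_1,\ldots,X_d))\leq2^\ell.\]
\end{cor}

\begin{proof}
The field $k(X_1,\ldots,X_d)$ is the residue field of the Gauss extension, which gives one implication. For the other, combine \eqref{pbvg} with Theorem~\ref{lifting}$(b)$ in dimension $d-1$, taking $P=2^{\ell-1}$ and $m=2^\ell$.
\end{proof}

We turn to the index. Let $G_\ell(L)$ be the group of nonzero sums of squares in $L$ modulo the nonzero sums of $2^\ell$ squares, and let $\rho_\ell(L)=\log_2|G_\ell(L)|$. When $p(L)\leq2^{\ell+1}$, this is the $\ell$th Pfister index of \cite{GM}. For a regular model $\mc X$, we denote by $\Omega_{\mc X}$ the finite set of discrete valuations given by the points of $\mc X_s$ of codimension one in $\mc X$.

\begin{thm}\label{components}
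Let $R$ be noetherian, and let $\mc X$ be a regular model of a finitely generated extension $F/K$. Let $d\geq\max(2,\delta(F))$ and $2^\ell\geq4d$, and suppose that $p(k(X_1,\ldots,X_d))\leq2^\ell$. Then
\[G_\ell(F)\simeq\prod_{w\in\Omega_{\mc X}}G_\ell(F^w).\]
If moreover $p(\kappa_w)\leq2^\ell+1$ for all $w\in\Omega_{\mc X}$, then $p(F)\leq2^\ell+1$ and
\[\rho_\ell(F)=\bigl|\{w\in\Omega_{\mc X}\mid s(\kappa_w)=2^\ell\}\bigr|+\sum_{w\in\Omega_{\mc X}}\rho_\ell(\kappa_w).\]
\end{thm}

\begin{proof}
By \eqref{pbvg} we have $p_{d-1}(k)\leq2^\ell$. We claim that $p'(\kappa_w)\leq2^\ell$ for every $w\in\Omega(F)\setminus\Omega_{\mc X}$. If $w$ is not centered at $\mf m$, then $\delta(\kappa_w)\leq d-1$, and Theorem~\ref{lifting}$(a)$ applies. If $w$ is centered at $\mf m$ and $\trdeg(\kappa_w/k)<d$, the claim is immediate.

It remains to consider $\trdeg(\kappa_w/k)=d$. The center $\xi$ of $w$ on $\mc X$ has codimension $c\geq2$. Applying \eqref{abh} to a valuation of rank $c$ dominating $\mc O_\xi$, we get $c+\trdeg(\kappa(\xi)/k)\leq d+1$. So $\trdeg(\kappa_w/\kappa(\xi))\geq c-1$, that is, $w$ is a prime divisor of the regular local ring $\mc O_\xi$. By \cite[Proposition 3]{Abh56}, the residue field of such a divisor is of the form $E(X)$ for an extension $E/\kappa(\xi)$. Here $\trdeg(E/k)=d-1$. If $E$ is nonreal, then $p'(E(X))=p'(E)\leq2^\ell$. If $E$ is real, then $p(E(X))\leq2^\ell$ by \eqref{pbvg}. This proves the claim.

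By the claim and Corollary~\ref{squares}, the natural map $G_\ell(F)\to\prod_{w\in\Omega_{\mc X}}G_\ell(F^w)$ is injective. It is surjective by weak approximation, applied to the terms of local representations as sums of squares.

Now assume the additional hypothesis. For $w\in\Omega_{\mc X}$, the field $\kappa_w$ is real or has level at most $2^\ell$, and $p(F^w)\leq p'(\kappa_w)\leq2^\ell+1$. If $s(\kappa_w)<2^\ell$, then $G_\ell(F^w)$ and $G_\ell(\kappa_w)$ are both trivial. Otherwise, the nonzero sums of $2^\ell$ squares in $F^w$ are, up to squares, the units whose residue is a sum of $2^\ell$ squares. Hence $\rho_\ell(F^w)=\rho_\ell(\kappa_w)$ if $\kappa_w$ is real, and $\rho_\ell(F^w)=1+\rho_\ell(\kappa_w)$ if $s(\kappa_w)=2^\ell$. This gives the formula.

Finally, let $f\in F^\times$ be a sum of $n\geq2^\ell+1$ squares. The quadric $Z_1^2+\cdots+Z_n^2=f$ has an $F$-point, so it satisfies weak approximation. For each $w\in\Omega_{\mc X}$, it has an $F^w$-point at which $f-Z_1^2$ is a nonzero sum of $2^\ell$ squares. Approximating these points, we find $z\in F$ such that $f-z^2$ is a sum of squares in $F$ and a sum of $2^\ell$ squares in each of these $F^w$. By the injectivity above, $f-z^2$ is a sum of $2^\ell$ squares in $F$.
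\end{proof}

\begin{cor}\label{series}
Let $R$ be regular of dimension $d+1\geq3$, for example $R=k[\![X_0,\ldots,X_d]\!]$, and let $2^\ell\geq4d$. Then $p(K)\leq2^\ell$ if and only if $p(k(X_1,\ldots,X_d))\leq2^\ell$.
\end{cor}

\begin{proof}
The $\mf m$-adic order valuation on $K$ has residue field $k(X_1,\ldots,X_d)$, which gives one implication. For the other, apply Theorem~\ref{components} to $\mc X=\Spec R$, for which $\Omega_{\mc X}$ is empty.
\end{proof}

\begin{cor}\label{index}
Let $d\geq2$ and $2^\ell\geq4d$. Suppose that $\mathrm{char}(k)=0$ and that $p(E)\leq2^\ell$ for every function field $E/k$ in $d$ variables. Let $F$ be one of the following:
\begin{enumerate}[$(a)$]
\item a finitely generated extension of $K$ with $\delta(F)\leq d$, where $R$ is excellent;
\item a function field in $d$ variables over a field $L$ that has a henselian valuation with residue field $k$ and lexicographically ordered value group $\mathbb Z^n$.
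\end{enumerate}
Then $p(F)\leq2^\ell+1$ and $G_\ell(F)$ is finite.
\end{cor}

\begin{proof}
Over an excellent local domain of residue characteristic zero, regular models exist by \cite{Hir64}. In case $(a)$, we have $p(\kappa_w)\leq2^\ell$ for all $w\in\Omega_{\mc X}$, so Theorem~\ref{components} applies.

In case $(b)$ we use induction on $n$, the case $n=0$ being the hypothesis. For $n\geq1$, the coarsening of rank one has an excellent henselian discrete valuation ring. Its residue field $k_1$ has a henselian valuation with value group $\mathbb Z^{n-1}$ and residue field $k$. By Corollary~\ref{rational}, we have $p(k_1(X_1,\ldots,X_d))\leq2^\ell$. We apply Theorem~\ref{components} over this discrete valuation ring, using the induction hypothesis for the finitely many function fields $\kappa_w/k_1$ with $w\in\Omega_{\mc X}$.
\end{proof}

\begin{ex}
By Pfister's theorem, function fields in $d$ variables over $\rr$ have Pythagoras number at most $2^d$. Let $d\geq4$, so that $2^d\geq4d$. Let $F$ be a finite extension of $\rr(\!(X_0,\ldots,X_d)\!)$, or a function field in $d$ variables over $\rr(\!(t_1)\!)\ldots(\!(t_n)\!)$. Then $p(F)\leq2^d+1$ and $G_d(F)$ is finite.
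\end{ex}

\begin{qu}
Does Theorem~\ref{main} hold when $\dim\pi=2d$? Does $p_d(L)=p_d(k)$ hold for every $d$ and every nondyadic henselian valued field $L$ with residue field $k$?
\end{qu}

\end{document}
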